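\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Log}{Log}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
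\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\G}{\Gamma}
\newcommand{\Fi}{F_\infty}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Eisenstein ideal for harmonic cochains in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11F33, 11F80, 11G09}
\keywords{Eisenstein ideal; harmonic cochains; Hecke algebras; Pfaffians}

\begin{abstract}
Let $\fp$ be a prime of $\F_q[T]$ and let $r\geq 2$. We study the Eisenstein ideal in the Hecke algebra of cuspidal harmonic $(r-1)$-cochains of level $\G_0^r(\fp)$ or $\G_1^r(\fp)$. Away from the primes dividing both $\deg\fp$ and $(q-1)\cdots(q^r-1)$, we compute its index and present the completed Hecke algebra by generators and relations. This gives analogues for $\GL_r$ of theorems of Mazur and Merel. At level $\G_0^r(\fp)$ the answer depends on the parity of $r$. For odd $r$, Eisenstein congruences exist exactly when an explicit Pfaffian of discrete logarithms vanishes. For even $r$ there is no such condition, but the Gorenstein property and multiplicity one can fail, and we determine when they do.
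\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The Eisenstein ideal records the congruences between the cusp forms of weight $2$ and prime level $p$ and the Eisenstein series. Mazur \cite{Mazur} proved that its index is the numerator of $(p-1)/12$, that it is locally principal, and that the Hecke algebra is Gorenstein at the primes containing it. Merel \cite{Merel} found a numerical criterion for a cusp form satisfying such a congruence to be unique. For $\GL_2$ over $\F_q(T)$, the Eisenstein ideal was studied by Tamagawa \cite{Tamagawa}, and the analogues of Mazur's theorems are due to P\'al \cite{Pal1}, \cite{Pal2}.

Papikian and Wei \cite{PW} computed the cuspidal divisor group of the Drinfeld modular variety $X_0^r(\fp)$, and asked how much of Mazur's theory survives for $r\geq 3$. They showed that there are then no cuspidal harmonic $1$-cochains, and suggested that an Eisenstein ideal should be sought among the $\G_0^r(\fp)$-invariant harmonic cochains of top degree $r-1$.

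In this article we develop that theory. In rank two, congruences are produced from the constant term of an Eisenstein series or from the cuspidal divisor group. We use neither. Instead we write down all the relevant Galois representations, and find that they are governed by one alternating matrix.

\subsection{Notation}
\begin{itemize}
\item $A=\F_q[T]$, $F=\F_q(T)$, $\Fi=\F_q(\!(1/T)\!)$, $\A$ is the ring of adeles of $F$, and $p$ is the characteristic. For a prime $v$ of $A$, $|v|=q^{\deg v}$.
\item $r\geq2$ is an integer, $\fp$ is a prime of $A$ of degree $d$, and $Q=q^d$.
\item $\binom{m}{k}_q$ is the Gaussian binomial coefficient.
\item $N$ is the largest divisor of $Q-1$ coprime to $\prod_{k=1}^r(q^k-1)$, and
$$D=\gcd\Big(d,\ \prod_{k=1}^r(q^k-1)\Big).$$
\item $\G_0^r(\fp)$ and $\G_1^r(\fp)$ consist of the matrices in $\GL_r(A)$ whose first column modulo $\fp$ is proportional, resp.\ equal, to $(1,0,\dots,0)^t$. A subscript $*$ stands for $0$ or $1$.
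\item $\cS_*$ is the group of $\Z$-valued harmonic $(r-1)$-cochains \cite{deShalit} on the Bruhat--Tits building of $\PGL_r(\Fi)$ which are invariant under $\G_*^r(\fp)$ and have finite support modulo this group.
\item $\T_*\subset\End(\cS_*)$ is the ring generated by the Hecke operators $T_{v,i}$, for $v\neq\fp$ and $1\leq i\leq r$. The \textit{Eisenstein ideal} $I_*\subset \T_*$ is generated by the elements $T_{v,i}-\binom{r}{i}_{|v|}$.
\item For a prime number $\ell$, $\T_{*,\ell}$ is the completion of $\T_*$ at $(\ell,I_*)$; it is zero if this is the unit ideal. We put $\cS_{*,\ell}=\cS_*\otimes_{\T_*}\T_{*,\ell}$ and $I_{*,\ell}=I_*\T_{*,\ell}$.
\item $\one=(1,\dots,1)^t$. The Pfaffian of an alternating matrix of odd size is $0$.
\end{itemize}

\subsection{Main results}
Choose a surjective homomorphism $\log:(A/\fp)^\times\to\Z/N\Z$. For $k\in\Z$ put
\begin{equation}\label{eq-u}
u_k=\sum_{m=1}^{d-1}\big(q^{mk}-q^{-mk}\big)\log\big(T^{q^m}-T\big)\ \in\ \Z/N\Z,
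\end{equation}
and form the alternating matrices, of sizes $r$ and $r+1$,
$$
U=(u_{i-j})_{1\leq i,j\leq r},\qquad M=\begin{pmatrix}0&-\one^t\\ \one&U\end{pmatrix}.
$$

\begin{thm}\label{thmA}
The groups $\T_1/I_1$ and $\T_0/I_0$ are cyclic, of order dividing $\gcd\big(\binom d1_q,\dots,\binom dr_q\big)$. Moreover $(\T_1/I_1)[1/D]\cong\Z/N\Z$, and
$$
(\T_0/I_0)[1/D]\cong
\begin{cases}
\Z/N\Z&\text{if $r$ is even},\\
\Z/(N,\Pf M)&\text{if $r$ is odd}.
\end{cases}
$$
\end{thm}

For example, if $r=3$ then $\Pf M=2u_1-u_2$. For $q=2$ the index of $I_0$ is then $5$ when $\fp=T^4+T+1$, and $1$ for the two other primes of degree $4$. So in odd rank the index is not a function of $\deg\fp$.

The upper bound in Theorem \ref{thmA} is obtained from $L$-functions in Section \ref{sH}. In Section \ref{sF} we use Fourier expansions to show that $\cS_*$ is dual to $\T_*$ away from $p$. Sections \ref{sR}--\ref{s0} prove the following description of the Hecke algebras themselves, from which the rest of Theorem \ref{thmA} follows.

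\begin{thm}\label{thmB}
Let $\ell$ be a prime dividing $N$, and let $\ell^n$ be its exact power in $N$. Put
$$
P=\Z_\ell[\![x_1,\dots,x_r]\!],\qquad s=x_1+\dots+x_r,\qquad \nu=\frac{(1+s)^Q-1}{s}-1.
$$
There is an alternating matrix $\cM$ over $P$, congruent to $M$ modulo $(\ell^n,x_1,\dots,x_r)$, with the following property. If
$$(f_0,\dots,f_r)^t=\cM\cdot(\nu,x_1,\dots,x_r)^t,$$
then
$$
\T_{1,\ell}\cong P/(f_1,\dots,f_r),\qquad \T_{0,\ell}\cong P/(f_0,f_1,\dots,f_r,\Pf\cM).
$$
In both rings the Eisenstein ideal is generated by $x_1,\dots,x_r$.
\end{thm}

In Section \ref{s0} we deduce which of the structure theorems of Mazur and Merel remain true.

\begin{thm}\label{thmC}
Let $\ell$ and $n$ be as in Theorem \ref{thmB}.
\begin{enumerate}
\item $\T_{1,\ell}$ is a complete intersection, and $\cS_{1,\ell}\cong\T_{1,\ell}$.
\item If $r$ is odd, then $\T_{0,\ell}$ is zero or Gorenstein, and $\cS_{0,\ell}\cong\T_{0,\ell}$.
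\item If $r$ is even, then $I_{0,\ell}/I_{0,\ell}^2$ is isomorphic to the cokernel of $M$ on $(\Z/\ell^n\Z)^{r+1}$, and the following are equivalent:
\begin{enumerate}
\item $M$ has rank $r$ modulo $\ell$;
\item $I_{0,\ell}$ is principal;
\item $\T_{0,\ell}$ is Gorenstein;
\item $\cS_{0,\ell}\cong\T_{0,\ell}$.
\end{enumerate}
If they fail, then $\cS_{0,\ell}$ needs exactly two generators.
\item If $r$ is even, then $\T_{0,\ell}=\Z_\ell$ if and only if $\det U\not\equiv0\pmod\ell$.
\end{enumerate}
\end{thm}

Condition (a) is automatic for $r=2$. In Section \ref{sE} we show that it can hold and can fail for every even $r\geq4$. We also show that $\Pf M$ can be zero or nonzero modulo $\ell$ for every odd $r$.

\subsection{Some remarks about Eisenstein ideals}
For $r=2$, the index of $I_0$, its local principality and the Gorenstein property are the results of P\'al cited above. Part (4) of Theorem \ref{thmC} is the analogue of Merel's criterion. In higher rank over number fields, Martin and Wakatsuki \cite{MW} constructed Eisenstein congruences from mass formulas. We know of no earlier determination, for $\GL_r$ with $r\geq3$ over any global field, of the index of the Eisenstein ideal at prime level or of the structure of the corresponding Hecke algebra. Note that our index divides $(Q-1)/(q-1)$. For $r\geq3$ it is therefore in general much smaller than the order $(Q^{r-1}-1)/\gcd(q^r-1,Q-1)$ of the cuspidal divisor group found in \cite{PW}.

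Theorem \ref{thmB} is an ``$R=\T$'' theorem. For Mazur's Hecke algebra such theorems were proved by Calegari and Emerton \cite{CE} and by Wake and Wang-Erickson \cite{WWE}; see \cite{HPWW} and \cite{LMP} for recent work in rank two. As in \cite{CE}, we rigidify residually reducible representations by means of inertia at the level. The use of Theorem \ref{thmdJ} below to prove finiteness of a deformation ring is due to de Jong \cite{deJong}. Ideals of the shape defining $\T_{0,\ell}$ were studied by Huneke and Ulrich \cite{HU} and by Kustin \cite{Kustin}, who found their dependence on parity. We prove directly what we need about them.

The primes dividing $D$ divide $\#\GL_r(\F_q)$, and play the role of $2$ and $3$ in the classical theory. At these primes we prove only the upper bound of Theorem \ref{thmA}.

\section{Hecke algebras}\label{sH}

In this section and the next, $\ell\neq p$ is any prime, and we fix an isomorphism $\iota:\Ql\cong\C$.

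\subsection{Galois representations}
Let $K_*$ be the subgroup of $\GL_r(\widehat A)$ defined by the same congruence as $\G_*^r(\fp)$. By strong approximation, the elements of $\cS_*$ are $\Z$-valued functions on $\GL_r(F)\backslash\GL_r(\A)$. The space $\cS_*\otimes\C$ consists of the vectors fixed by $K_*$ and by an Iwahori subgroup at $\infty$, in the sum of those cuspidal representations $\pi$ for which $\pi_\infty$ is the Steinberg representation; see \cite{AA}, \cite{KY}.

The operator $T_{v,i}$ is given by the double coset of the diagonal matrix with $i$ entries equal to a uniformizer at $v$ and the others equal to $1$. The ring $\T_*$ is reduced, and finite free over $\Z$, and $\T_0$ is a quotient of $\T_1$. With $T_{v,0}=1$, put
$$
H_v(t)=\sum_{i=0}^r(-1)^i|v|^{i(i-1)/2}\,T_{v,i}\,t^i .
$$
By the $q$-binomial theorem,
\begin{equation}\label{eq-Eis}
H_v(t)\equiv\prod_{j=0}^{r-1}(1-|v|^jt)\pmod{I_*}.
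\end{equation}

Let $Y=\mathbb{P}^1_{\F_q}-\{\fp,\infty\}$ and $\overline Y=Y\otimes\overline\F_q$. Frobenius elements are arithmetic, and $\omega$ is the $\ell$-adic cyclotomic character, so that $\omega(\mathrm{Fr}_v)=|v|$.

\begin{prop}\label{propGal}
The relation $\det(1-t\rho_\xi(\mathrm{Fr}_v))=\xi(H_v(t))$ defines a bijection $\xi\mapsto\rho_\xi$ from the homomorphisms $\xi:\T_1\to\Ql$ to the isomorphism classes of continuous irreducible representations $\rho:\pi_1(Y)\to\GL_r(\Ql)$ such that:
\begin{enumerate}
\item at $\fp$, $\rho$ is tame and the inertia invariants have codimension one;
\item at $\infty$, inertia acts unipotently and Frobenius has eigenvalues $1,q,\dots,q^{r-1}$.
\end{enumerate}
Each $\xi$ occurs once in $\cS_1\otimes\Ql$. It factors through $\T_0$ if and only if $\det\rho_\xi$ is unramified at $\fp$.
\end{prop}

\begin{proof}
The component of $K_1$ at $\fp$ is conjugate to the group used in the theory of newvectors \cite{JPSS}, \cite{Matringe}. Hence $\pi$ contributes to $\cS_1$ exactly when the finite part of its conductor divides $\fp$. It contributes to $\cS_0$ when, in addition, its central character is unramified.

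We apply the Langlands correspondence \cite{Lafforgue}, with its compatibility at all places, and normalize it by dualizing and twisting by $\omega^{(r-1)/2}$. The Steinberg condition gives (2). The condition on the conductor says that $\rho$ is unramified at $\fp$ or satisfies (1). The first case does not occur, since the tame fundamental group of the affine line over $\overline\F_q$ is trivial and $\rho$ is irreducible. So the conductor is exactly $\fp$, and $\xi$ occurs once.

Conversely, let $\rho$ satisfy (1) and (2). The character $\omega^{-r(r-1)/2}\det\rho$ is trivial at $\infty$, so it has finite order. Thus $\rho$ comes from a cuspidal $\pi$. By (2), $\pi_\infty$ has the same cuspidal support as the trivial representation. Since it is generic, it is the Steinberg representation.
\end{proof}

\subsection{$L$-functions}
Put
$$
\Lambda(t)=(1-t)^{-1}\prod_{v\neq\fp}H_v(t^{\deg v})^{-1}\in\T_1[\![t]\!],
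$$
the product being over the primes of $A$. Let $L_\xi(t)$ be the complete $L$-function of the sheaf $\rho_\xi^\vee$, and let $H_{\fp,\xi}(t^d)^{-1}$ be its Euler factor at $\fp$. By the Steinberg condition, the inertia invariants at $\infty$ form a line and the Euler factor there is $(1-t)^{-1}$. Hence
\begin{equation}\label{eq-L}
\xi(\Lambda(t))=H_{\fp,\xi}(t^d)\,L_\xi(t).
\end{equation}
The representation $\rho_\xi$ has no geometric invariants or coinvariants. By the Grothendieck--Ogg--Shafarevich formula, $L_\xi$ is a polynomial of degree
$$-2r+d+(r-1)=d-r-1.$$

\begin{prop}\label{propBound}\hfill
\begin{enumerate}
\item There is $H_\fp(t)\in\T_1[t]$ such that $\xi(H_\fp)=H_{\fp,\xi}$ for all $\xi$.
\item $\binom dk_q\in I_1$ for $1\leq k\leq r$.
\item $\T_*/I_*$ is finite cyclic, and every prime dividing its order divides $ND$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $\T_1\neq0$, so that $d>r$. By \eqref{eq-L}, the $k$-th coefficient of $H_{\fp,\xi}$ is the coefficient of $t^{dk}$ in $\xi(\Lambda)$. This proves (1).

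Also by \eqref{eq-L}, the coefficient of $t^j$ in $\Lambda$ is zero for $d-r\leq j\leq d-1$. On the other hand, \eqref{eq-Eis} gives
$$
\Lambda(t)\equiv\prod_{k=0}^r(1-q^kt)^{-1}=\sum_{j\geq0}\binom{j+r}{r}_q t^j\pmod{(I_1,t^d)}.
$$
So $\binom mr_q\in I_1$ for $d\leq m<d+r$. Using $\binom m{k-1}_q=\binom{m+1}k_q-q^k\binom mk_q$ and descending induction on $k$, we get $\binom mk_q\in I_1$ for $d\leq m<d+k$. This proves (2).

The map $\Z\to\T_*/I_*$ is surjective. Suppose that a prime $\ell'$ divides all the numbers in (2). Then $\ell'\mid Q-1$, so the order $e$ of $q$ modulo $\ell'$ divides $d$. If $e>r$, then $\ell'\mid N$. If $e\leq r$, then the $q$-Lucas congruence $\binom de_q\equiv d/e\pmod{\ell'}$ shows that $\ell'\mid d$, and so $\ell'\mid D$.
\end{proof}

\section{Fourier expansion of harmonic $(r-1)$-cochains}\label{sF}

The result of this section is used only for the assertions about $\cS_{*,\ell}$ in Theorem \ref{thmC}. Let $O$ be the ring of integers of a finite extension of $\mathbb Q_\ell$ containing the $p$-th roots of unity and all the Hecke eigenvalues.

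\begin{prop}\label{propDual}
There is an isomorphism $\cS_*\otimes O\cong\Hom(\T_*,O)$ of $\T_*\otimes O$-modules. In particular, $\cS_{*,\ell}$ needs the same number of generators as the dualizing module $\Hom_{\Z_\ell}(\T_{*,\ell},\Z_\ell)$.
\end{prop}

\begin{proof}
After a conjugation at $\fp$, we may assume that $K_*$ is defined by a congruence on the last row. Let $\cP\subset\GL_r$ be the subgroup with last row $(0,\dots,0,1)$. Fix a character of $\A/F$ which is unramified at all finite places, and let $W_h$ be the corresponding Whittaker coefficient of a cusp form $h$. Each value of $W_h$ is a finite $O$-linear combination of values of $h$. Conversely \cite{Shalika}, $h(g)$ is a finite sum of the values $W_h(\gamma g)$, where $\gamma$ runs over $\cP(F)$ modulo upper triangular unipotent matrices. Weak approximation on $\mathbb P^{r-1}$ gives
\begin{equation}\label{eq-wa}
\GL_r(\A)=\GL_r(F)\cdot\A^\times\cP(\A)\cdot K
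\end{equation}
for every compact open subgroup $K$.

For each $\xi:\T_*\to O$, normalize the eigenform $h_\xi$ by
$$W_{h_\xi}=W_\infty\prod_vW_{\xi,v},\qquad W_{\xi,v}(1)=1.$$
Here $W_\infty$ is an Iwahori-fixed Whittaker function of the Steinberg representation, independent of $\xi$. It is proportional to the restriction to $\GL_r(\Fi)$ of $W_h$ for an $O$-valued eigenform $h$, and it is nonzero on $\cP(\Fi)$ by \eqref{eq-wa}. So we may scale it to be $O$-valued on $\cP(\Fi)$, with $W_\infty(g_0)=1$ for some $g_0\in\cP(\Fi)$.

Let $g\in\cP(F_v)$. By the formulas of Shintani \cite{Shintani} for $v\neq\fp$ and of Matringe \cite{Matringe} for $v=\fp$, the value $W_{\xi,v}(g)$ is either zero or a Schur polynomial in the inverse roots of $\xi(H_v)$, multiplied by a power of $|v|$ and a $p$-th root of unity. These data depend only on $g$. By Proposition \ref{propBound}(1), $W_{\xi,v}(g)$ is thus the image under $\xi$ of an element of $\T_*\otimes O$ independent of $\xi$.

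The centre $\A^\times$ acts through the finite group generated by the $T_{v,r}$. Hence the Fourier expansion and \eqref{eq-wa} give a function $\mathbf h:\GL_r(\A)\to\T_*\otimes O$ with $\xi\circ\mathbf h=h_\xi$ for all $\xi$. We obtain maps
$$
\lambda\longmapsto\lambda\circ\mathbf h,\qquad h\longmapsto\big(t\mapsto W_{th}(g_0)\big)
$$
between $\Hom(\T_*,O)$ and $\cS_*\otimes O$. They interchange $\xi$ and $h_\xi$, so they are Hecke-equivariant and inverse to each other.
\end{proof}

\section{A family of Galois representations}\label{sR}

From now on $\ell\mid N$, and $n$, $P$, $s$, $\nu$ are as in Theorem \ref{thmB}. The order of $q$ modulo $\ell$ divides $d$ and exceeds $r$. In particular $\ell>r+1$, and $\ell^n$ is the exact power of $\ell$ in $Q-1$. Let $\fn$ be the maximal ideal of $P$, and write $(x)=(x_1,\dots,x_r)$. Note that $\nu\equiv Q-1\pmod s$.

\subsection{The fundamental group}
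Let $\cG$ be the maximal pro-$\ell$ quotient of $\pi_1(\overline Y)$, and let $\Pi$ be the corresponding quotient of $\pi_1(Y)$. In a decomposition subgroup of $\Pi$ at $\infty$, choose a Frobenius element $\phi$ and a generator $\tau_\infty$ of inertia. Choose similarly $\sigma$ and $\tau$ at $\fp$. Then $\Pi=\cG\rtimes\phi^{\widehat\Z}$, and
\begin{equation}\label{eq-rel}
\phi\tau_\infty\phi^{-1}=\tau_\infty^q,\qquad\sigma\tau\sigma^{-1}=\tau^Q,\qquad\sigma=g\phi^d\ \text{ with }g\in\cG.
\end{equation}
The chosen place above $\fp$ lies over a root $\theta\in\F_Q$ of $\fp$. We identify $A/\fp$ with $\F_Q$ by $T\mapsto\theta$.

The element $\tau_m=\phi^m\tau\phi^{-m}$ generates an inertia group at $\theta_m=\theta^{q^m}$. By \cite[Exp.\ XIII]{SGA1}, $\cG$ is a free pro-$\ell$ group of rank $d$. Its abelianization is generated by suitable generators of inertia at the $d+1$ punctures, subject only to the relation that their product is $1$. Hence $\tau_0,\dots,\tau_{d-1}$ is a basis of $\cG$, and all coordinates of $\tau_\infty$ in the resulting basis of $\cG^{\mathrm{ab}}$ are units. Let $g_0,\dots,g_{d-1}\in\Z_\ell$ be the coordinates of $g$.

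For $m\not\equiv0\pmod d$ put $\lambda_m=\log(\theta_m-\theta)$. Since $N$ is odd, $\log(-1)=0$. Therefore
\begin{equation}\label{eq-sym}
\lambda_{-m}=q^{-m}\lambda_m.
\end{equation}

\begin{lem}\label{lemKummer}
For a suitable choice of $\tau$, we have $g_m\equiv\lambda_{-m}\pmod{\ell^n}$ for $1\leq m\leq d-1$.
\end{lem}

\begin{proof}
Let $\chi_m$ be the $\mu_{\ell^n}$-valued Kummer character of $T-\theta_m$, defined on the subgroup of $\Pi$ fixing $\F_Q$. We have
$$\chi_{m+1}(\phi\gamma\phi^{-1})=\chi_m(\gamma)^q.$$
The root of unity $\zeta=\chi_0(\tau)$ is primitive, and we choose $\tau$ so that $y^{(Q-1)/\ell^n}=\zeta^{\log y}$ for all $y\in\F_Q^\times$. Then $\chi_m(\tau_m)=\zeta^{q^m}$, and $\chi_m$ is trivial on the other basis elements. For $1\leq m\leq d-1$ we also have
$$\chi_m(\sigma)=(\theta-\theta_m)^{(Q-1)/\ell^n}=\zeta^{\lambda_m}.$$

The function $(T-\theta_m)/(T-\theta)$ is an $\ell^n$-th power in $\F_Q(\!(1/T)\!)$, so $\chi_m(\phi^d)$ is independent of $m$. It is therefore equal to its own $q$-th power, and is trivial because $\ell\nmid q-1$. Applying $\chi_m$ to $\sigma=g\phi^d$ gives $q^mg_m\equiv\lambda_m$. Now use \eqref{eq-sym}.
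\end{proof}

\subsection{The ring $R$}
Put
$$
\Phi=\diag(1,q,\dots,q^{r-1}),\qquad X=\diag(x_1,\dots,x_r),\qquad E=\one\one^t.
$$
We look for representations with $\phi\mapsto\Phi$ and $\tau\mapsto1+EX$. To obtain the right equations we must divide by $X$ in advance, which is done as follows.

Let $\cA$ be the module $\Mat_r(P)$ with the associative product $B*B'=BXB'$, and adjoin a unit to it formally. Modulo any power of $\fn$, the algebra $\cA$ is finite and nilpotent. So $1+\cA$ is a pro-$\ell$ group, on which $\Phi$ acts by conjugation. Define a continuous homomorphism
$$
\beta:\cG\to1+\cA,\qquad\beta(\tau_m)=1+\Phi^mE\Phi^{-m}\quad(0\leq m<d).
$$
Write $\beta(\gamma)=1+B(\gamma)$ and $G=B(g)$. Since $E*E=sE$, we have $\beta(\tau^Q)=1+(1+\nu)E$. The failure of the second relation in \eqref{eq-rel} is measured by
\begin{align*}
Z&=\beta(g)*(1+\Phi^dE\Phi^{-d})-\beta(\tau^Q)*\beta(g)\\
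&=(1+GX)\Phi^dE\Phi^{-d}-(1+\nu)E(1+XG),
\end{align*}
where the second line uses ordinary matrix products. Explicitly,
$$Z_{ij}=Q^{1-j}\big(a_i-(1+\nu)b_j\big),$$
where
$$
a_i=Q^{i-1}+\sum_kQ^{k-1}G_{ik}x_k,\qquad b_j=Q^{j-1}\Big(1+\sum_kG_{kj}x_k\Big).
$$
Let $J\subset\fn$ be the ideal generated by the entries of $Z$, and put $R=P/J$.

Consider the homomorphisms $\beta'(\gamma)=\Phi\beta(\gamma)\Phi^{-1}$ and $\beta''(\gamma)=\beta(\phi\gamma\phi^{-1})$. They agree on $\tau_0,\dots,\tau_{d-2}$. Since $\phi\tau_{d-1}\phi^{-1}=g^{-1}\tau^Qg$, we have
\begin{equation}\label{eq-diff}
\beta'(\tau_{d-1})-\beta''(\tau_{d-1})=\beta(g)^{-1}*Z.
\end{equation}
So $\beta'\equiv\beta''\pmod J$. The maps $B\mapsto BX$ and $B\mapsto XB$ carry $*$ to the ordinary product. We obtain two continuous representations $\rho,\rho':\Pi\to\GL_r(R)$, with
$$
\rho(\phi)=\rho'(\phi)=\Phi,\qquad\rho(\tau)=1+EX,\qquad\rho'(\tau)=1+XE.
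$$
Modulo $(x)$, both are equal to $1\oplus\omega\oplus\dots\oplus\omega^{r-1}$. The diagonal entries of $\Phi$ are distinct modulo $\ell$, so the $i$-th coordinate projection is $\varepsilon_i(\Phi)$ for some $\varepsilon_i\in\Z_\ell[t]$. Then
\begin{equation}\label{eq-trace}
x_i=\Tr\big(\varepsilon_i(\rho(\phi))(\rho(\tau)-1)\big).
\end{equation}

We have not yet used the relation at $\infty$. It shows that $r$ equations suffice.

\begin{prop}\label{propGen}
The ideal $J$ is generated by $Z_{11},\dots,Z_{rr}$.
\end{prop}

\begin{proof}
The formula for $Z_{ij}$ shows that $J$ is generated by the entries $Z_{jj}$ and $Z_{j+1,j}$. By Nakayama's lemma, it is enough to prove that $Z_{j+1,j}\in\fn J$.

Modulo $\fn J$, the $*$-product of an element of $J\cA$ with an element of $\cA$ is zero. Hence $\beta'-\beta''$ induces a homomorphism $\cG\to J\cA/\fn J\cA$. Put $C=B(\tau_\infty)$. By \eqref{eq-diff} and \eqref{eq-rel},
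\begin{equation}\label{eq-C}
\Phi C\Phi^{-1}\equiv\big((1+C)^{*q}-1\big)+cZ\pmod{\fn J},
\end{equation}
where $c\in\Z_\ell^\times$ is the last coordinate of $\tau_\infty$ in $\cG^{\mathrm{ab}}$.

Let $\Log(t)=\sum_{k=1}^r(-1)^{k-1}t^k/k\in\Z_\ell[t]$. This series is invertible under composition, so
$$\Log\big((1+t)^q-1\big)=q\Log(t)+\psi(\Log(t))$$
for some $\psi\in t^{r+1}\Z_\ell[\![t]\!]$. Put $L=\Log(C)$, power series being evaluated in $\cA$. Applying $\Log$ to \eqref{eq-C}, we get
\begin{equation}\label{eq-Lij}
(q^{i-j}-q)L_{ij}-\psi(L)_{ij}\equiv cZ_{ij}\pmod{\fn J}.
\end{equation}

Let $J'$ be the ideal generated by the $L_{ij}$ with $i\neq j+1$. Modulo $J'$ the matrix $L$ is strictly lower triangular. Hence $L^{*r}$ has entries in $J'$, and $\psi(L)$ has entries in $\fn J'$. If $i\neq j+1$, then $0<|i-j-1|\leq r$, so $q^{i-j}-q$ is a unit. Thus \eqref{eq-Lij} gives $J'\subset J+\fn J'$, and therefore $J'\subset J$. Taking $i=j+1$ in \eqref{eq-Lij} now gives $Z_{j+1,j}\in\fn J$.
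\end{proof}

Define the alternating matrix $\cM=(\cM_{ij})_{0\leq i,j\leq r}$ by $\cM_{00}=0$ and
$$
\cM_{i0}=-\cM_{0i}=b_i,\qquad\cM_{ij}=Q^{i-1}G_{ji}-Q^{j-1}G_{ij}\qquad(1\leq i,j\leq r).
$$
Put $z=(z_0,\dots,z_r)^t=(\nu,x_1,\dots,x_r)^t$ and $(f_0,\dots,f_r)^t=\cM z$. The entries of $z$ generate the ideal $(z)=(\ell^n,x_1,\dots,x_r)$, so they form a regular sequence in $P$.

\begin{lem}\label{lemM}
We have $R=P/(f_1,\dots,f_r)$ and $\cM\equiv M\pmod{(z)}$. In $R$, the element $f_0$ is a unit multiple of $s$, and $s\nu=0$.
\end{lem}

\begin{proof}
For $i\geq1$ we have $f_i=\nu b_i+b_i-a_i=-Q^{i-1}Z_{ii}$, so the first claim is Proposition \ref{propGen}.

Modulo $(x)$ the map $B$ is additive, so $G_{ij}\equiv\sum_mg_mq^{m(i-j)}$. By Lemma \ref{lemKummer}, modulo $(z)$ we have $b_i\equiv1$ and
$$
\cM_{ij}\equiv\sum_{m=1}^{d-1}\lambda_{-m}\big(q^{-m(i-j)}-q^{m(i-j)}\big)=u_{i-j}.
$$

In $R$ the units $b_i$ are all equal, so $f_0=-\sum b_ix_i=-b_1s$. Finally, $z^t\cM z=0$ gives $\nu f_0=0$ in $R$.
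\end{proof}

\section{Level $\G_1^r(\fp)$}\label{s1}

We use two further results about local systems. The first is de Jong's conjecture \cite{deJong}, proved for odd $\ell$ by Gaitsgory \cite{Gaitsgory}. The reduction to projective curves is in \cite[\S2]{deJong}. For the formalism of sheaves presupposed in \cite{Gaitsgory} see \cite{HRS}, and for a similar application see \cite{BHKT}.

\begin{thm}\label{thmdJ}
Let $k$ be a finite field of odd characteristic $\ell\neq p$. Under any continuous homomorphism $\pi_1(Y)\to\GL_r(k(\!(t)\!))$, the image of $\pi_1(\overline Y)$ is finite.
\end{thm}

The second is purity. Every irreducible $\Ql$-representation of $\pi_1(Y)$ is $\iota$-pure of some real weight \cite[Thm.\ VII.6]{Lafforgue}. If $V$ is $\iota$-pure of weight $w$, then $H^1(\overline Y,V)$ has weights at least $w+1$ \cite[\S3.3]{Deligne}. Hence
\begin{equation}\label{eq-wt}
H^1(\pi_1(Y),V)=H^1\big(\widehat\Z,V^{\pi_1(\overline Y)}\big)\qquad\text{if }w\geq0.
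\end{equation}

\begin{lem}\label{lemFlat}
The ring $R$ is finite and free over $\Z_\ell$, and $f_1,\dots,f_r$ is a regular sequence in $P$.
\end{lem}

\begin{proof}
Suppose that $R/\ell R$ has positive dimension. Normalizing a one-dimensional integral quotient, we get a local homomorphism $R\to k[\![t]\!]$, with $k$ finite, which does not kill all the $x_i$. Specialize $\rho$ along it. By Theorem \ref{thmdJ}, $\rho(\cG)$ is a finite $\ell$-group. So the matrices $\rho(\gamma)-1$, $\gamma\in\cG$, span a nilpotent algebra, and this algebra is normalized by $\Phi$. Hence every $\Phi^j(\rho(\tau)-1)$ is nilpotent. By \eqref{eq-trace} all the $x_i$ map to zero, a contradiction.

Thus $\ell,f_1,\dots,f_r$ is a system of parameters of the regular local ring $P$. It is a regular sequence in any order, and the lemma follows.
\end{proof}

By a \textit{point} of a $\Z_\ell$-algebra we mean a $\Z_\ell$-algebra homomorphism to $\Ql$.

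\begin{lem}\label{lemIrr}
At every point of $R$, the representation $\rho$ is irreducible and satisfies (1) and (2) of Proposition \ref{propGal}.
\end{lem}

\begin{proof}
We keep the same letters for specializations. The set $S=\{j: x_j\neq0\}$ is nonempty, since $R/(x)=\Z/\ell^n\Z$. For $j\notin S$, the basis vector $e_j$ spans a subrepresentation $\omega^{j-1}$ of $\rho$. Let $\rho_S$ be the quotient of $\rho$ by all of these.

A nonzero subrepresentation of $\rho_S$ is stable under $\Phi$, so it is spanned by some of the $e_j$, $j\in S$. It contains $(\rho_S(\tau)-1)e_j=x_j\sum_{k\in S}e_k$ for such a $j$, and hence is the whole space. So $\rho_S$ is irreducible, and $\tau$ acts nontrivially on it.

Suppose that $i\notin S$. The quotient of $\rho$ with basis indexed by $S\cup\{i\}$, and the subrepresentation of $\rho'$ with the same basis, give exact sequences
$$
0\to\omega^{i-1}\to V\to\rho_S\to0,\qquad0\to\rho'_S\to V'\to\omega^{i-1}\to0.
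$$
Here $\rho'_S\cong\rho_S$, by conjugation with $\diag(x_j)_{j\in S}$. Neither sequence splits, because in each case the unique $\Phi$-stable complement is not stable under $\tau$. Thus $\rho_S\otimes\omega^{1-i}$ and its dual both have nonzero $H^1$. They are pure and have no geometric invariants, and one of them has weight at least $0$. This contradicts \eqref{eq-wt}. So $\rho=\rho_S$ is irreducible.

Since $\rho$ factors through $\Pi$, it is tame, and $\rho(\tau)-1$ has rank one. This is (1). The eigenvalues of $\rho(\tau_\infty)$ are permuted by $y\mapsto y^q$, so each satisfies $y^{q^k-1}=1$ for some $k\leq r$. They are also congruent to $1$, and $\ell\nmid q^k-1$. Hence they are equal to $1$, which gives (2).
\end{proof}

\begin{lem}\label{lemRed}
The ring $R$ is reduced.
\end{lem}

\begin{proof}
By Lemma \ref{lemFlat}, it suffices to show that every $\Z_\ell$-algebra homomorphism $R\to\Ql[\epsilon]/(\epsilon^2)$ takes values in $\Ql$. Such a homomorphism gives a first-order deformation of an irreducible representation $\rho_0$. Since $\End\rho_0$ is pure of weight $0$, \eqref{eq-wt} shows that $H^1(\pi_1(Y),\End\rho_0)$ has the same dimension as $(\End\rho_0)^{\pi_1(Y)}$, namely one. So the deformation is the twist of $\rho_0$ by a character $\phi\mapsto1+c\epsilon$ of $\widehat\Z$. The determinant of $\phi$ does not vary, so $c=0$. By \eqref{eq-trace}, the images of the $x_i$ lie in $\Ql$.
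\end{proof}

\begin{thm}\label{thmRT}
There is an isomorphism $\T_{1,\ell}\cong R$ which sends $H_v(t)$ to $\det(1-t\rho(\mathrm{Fr}_v))$ for all $v\neq\fp$, and $I_{1,\ell}$ to $(x)$.
\end{thm}

\begin{proof}
By Lemma \ref{lemIrr} and Proposition \ref{propGal}, each point of $R$ gives a homomorphism $\xi:\T_1\to\Ql$. It is a point of $\T_{1,\ell}$, because $\rho\equiv\bigoplus\omega^{i-1}$ modulo $(x)$. By \eqref{eq-trace}, distinct points of $R$ give distinct $\xi$.

Conversely, let $\xi$ be a point of $\T_{1,\ell}$. By \eqref{eq-Eis}, the semisimplified reduction of $\rho_\xi$ is $\bigoplus\omega^{i-1}$. So $\rho_\xi(\pi_1(\overline Y))$ is a pro-$\ell$ group, and $\rho_\xi$ factors through $\Pi$. Choose a basis in which $\rho_\xi(\phi)=\Phi$, and write $\rho_\xi(\tau)-1=(y_iw_j)_{i,j}$. The elements $\phi$ and $\tau$ generate $\Pi$ topologically, so irreducibility forces all $y_i$ and $w_j$ to be nonzero. After rescaling the basis we may assume that all $y_i=1$.

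Then $w_j$ is given by the right side of \eqref{eq-trace} for $\rho_\xi$. This expression vanishes for $\bigoplus\omega^{i-1}$, so $w_j$ has positive valuation, and we may specialize $P$ by $x_j\mapsto w_j$. The equality $\rho_\xi(\gamma)=1+B(\gamma)X$ holds for the $\tau_m$, hence for all $\gamma\in\cG$. Now \eqref{eq-rel} gives $ZX=0$, so $Z=0$. Thus $\xi$ comes from a point of $R$.

The rings $R$ and $\T_{1,\ell}$ are reduced, and finite free over $\Z_\ell$. So both embed as closed subrings in $\prod_\xi\Ql$. The coefficients of $\det(1-t\rho(\mathrm{Fr}_v))$ lie in $R$, which gives $\T_{1,\ell}\subset R$. By the Chebotarev density theorem, $\T_{1,\ell}$ contains all traces of $\rho$, hence the $x_i$. So the two rings are equal.

Since $\rho\equiv\bigoplus\omega^{i-1}$ modulo $(x)$, we have $I_{1,\ell}\subset(x)$. By \eqref{eq-Eis} and density, $\Tr\rho\equiv\sum\omega^{i-1}$ modulo $I_{1,\ell}$. Then \eqref{eq-trace} gives $x_i\in I_{1,\ell}$.
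\end{proof}

\section{Level $\G_0^r(\fp)$}\label{s0}

We have $\det\rho(\tau)=1+s$. By Proposition \ref{propGal}, the points of $\T_{0,\ell}$ are the points of $R$ at which $s=0$. Since $s\nu=0$ and $\nu\equiv Q-1\pmod s$, these are exactly the points at which $\nu\neq0$. Both rings are reduced and free over $\Z_\ell$, so
\begin{equation}\label{eq-T0}
\T_{0,\ell}=R/\Ann_R(\nu).
\end{equation}
As $R$ is Gorenstein, the dualizing module of $\T_{0,\ell}$ is
\begin{equation}\label{eq-Om}
\Omega=\Hom_R(\T_{0,\ell},R)=\Ann_R(s)=\Ann_R(f_0).
\end{equation}
The parity of $r$ enters in the computation of these annihilators; cf.\ \cite{HU}, \cite{Kustin}.

\begin{lem}\label{lemKoszul}\hfill
\begin{enumerate}
\item If $r$ is even, then $\Ann_R(\nu)=f_0R$ and $\Ann_R(f_0)/\nu R\cong P/(z)$.
\item If $r$ is odd, then $\Ann_R(\nu)=(f_0,\Pf\cM)R$ and $\Ann_R(f_0)=\nu R$.
\end{enumerate}
\end{lem}

\begin{proof}
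Let $K$ be the exterior algebra over $P$ on $e_0,\dots,e_r$, with the Koszul differential $\partial e_i=z_i$. Put $\eta=\sum_{i<j}\cM_{ji}\,e_ie_j$, so that $\partial\eta=\sum f_ie_i$. Define $\nabla a=\partial a+(\partial\eta)a$. Since $\ell>r+1$, the element $\exp(\eta)\in K$ is defined, and
$$
\partial(\exp(\eta)a)=\exp(\eta)\nabla a.
$$
So $(K,\nabla)$ is isomorphic to $(K,\partial)$ as a $\Z/2\Z$-graded complex. Because $z$ is a regular sequence, the odd homology of $(K,\nabla)$ is zero, and the even homology is $P/(z)$, generated by $\exp(-\eta)$.

We compute this homology in a second way. Grade $K$ by the number of factors among $e_1,\dots,e_r$. Left multiplication $\delta$ by $\sum_{i\geq1}f_ie_i$ raises this degree by one, and $\nabla-\delta$ does not raise it. Let $K'$ be the sum of the image of $\delta$ and the components of degree less than $r$. It is stable under $\nabla$. It is exact for $\delta$, because $f_1,\dots,f_r$ is a regular sequence.

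If $a\in K'$ and $\nabla a=0$, then the top component of $a$ is killed by $\delta$. So this component equals $\delta b$, with $b\in K'$ of degree one less, and $a-\nabla b$ has smaller top degree than $a$. By induction, $K'$ is exact for $\nabla$.

Hence $K$ has the same homology as $K/K'=Re\oplus Re_0e$, where $e=e_1\cdots e_r$. On this quotient
$$\nabla e=f_0\,e_0e,\qquad\nabla(e_0e)=\nu\,e.$$
Its homology is $\Ann_R(f_0)/\nu R$ in parity $r$, and $\Ann_R(\nu)/f_0R$ in parity $r+1$. The lemma follows by comparing the two answers, since for odd $r$ the coefficient of $e_0e$ in $\exp(-\eta)$ is $\pm\Pf\cM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The assertions about $\cM$ and $\T_{1,\ell}$ are Lemma \ref{lemM} and Theorem \ref{thmRT}. Those about $\T_{0,\ell}$ follow from \eqref{eq-T0} and Lemma \ref{lemKoszul}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{propBound}, it remains to compute the $\ell$-parts for $\ell\mid N$. Modulo $(x)$ we have $f_0=0$, and $f_i=(Q-1)Q^{i-1}$ for $i\geq1$. So Theorem \ref{thmB} gives
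$$\T_{1,\ell}/I_{1,\ell}=\Z/\ell^n\Z,\qquad\T_{0,\ell}/I_{0,\ell}=\Z/(\ell^n,\Pf M),$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
A faithful cyclic module is free. So, by Proposition \ref{propDual}, a nonzero $\T_{*,\ell}$ is Gorenstein if and only if $\cS_{*,\ell}\cong\T_{*,\ell}$. Part (1) now follows from Lemma \ref{lemFlat}. For odd $r$, the module $\Omega$ in \eqref{eq-Om} is $\nu R$, which is cyclic. This proves (2).

Let $r$ be even, and write $\T=\T_{0,\ell}=P/(f_0,\dots,f_r)$ and $I=I_{0,\ell}$. Since $\ell^n\in I$, the ideal $I$ is the image of $(z)$. The module $(z)/(z)^2$ is free over $\Z/\ell^n\Z$ with basis $z_0,\dots,z_r$, and $I/I^2$ is its quotient by the elements $f_i=\sum_jM_{ij}z_j$. This identifies $I/I^2$ with the cokernel of $M$. By Nakayama's lemma, (a) and (b) are equivalent.

If $I$ is principal, then $\T$ is generated by one element over $\Z_\ell$, so it is Gorenstein. For the converse, Lemma \ref{lemKoszul} gives an exact sequence
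$$
0\longrightarrow\T\xrightarrow{\ \nu\ }\Omega\longrightarrow\T/I\longrightarrow0.
$$
If $\Omega\cong\T$, then the image of the first map is a principal ideal. This ideal is the annihilator of the cokernel, so it is $I$. Thus (b) and (c) are equivalent, and we have seen that (c) and (d) are. The same sequence shows that $\Omega$ is always generated by two elements. This proves (3).

Finally, $\T=\Z_\ell$ if and only if the linear parts of $f_0,\dots,f_r$ modulo $\ell$ span all linear forms in $x_1,\dots,x_r$. Their span is that of $s$ and the forms $\sum_ju_{i-j}x_j$. So the condition is that $s$ be injective on the kernel of $U$ modulo $\ell$. This kernel has even dimension, so the condition holds only when it is zero. This proves (4).
\end{proof}

\section{Examples}\label{sE}

\begin{example}
Let $q=2$, $d=4$ and $r=3$, so that $D=1$ and $N=5$. From \eqref{eq-u} and \eqref{eq-sym} we get $u_1=2\lambda_1$ and $u_2=0$. Hence $\Pf M=4\lambda_1$. It vanishes exactly when $\theta^2+\theta\in\F_4$, that is, when $\theta$ has trace zero over $\F_2$. Therefore $\T_0/I_0\cong\Z/5\Z$ for $\fp=T^4+T+1$, and $I_0=\T_0$ for the two other quartic primes. For all three, $\T_1/I_1\cong\Z/5\Z$.
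\end{example}

\begin{example}
Let $q=p>r$ and $\fp=T^p-T-1$. Then $D=1$ and $N=(p^p-1)/(p-1)$. Since $\theta_m-\theta=m\in\F_p^\times$, we have $U=0$, and $M$ has rank $2$ modulo every $\ell\mid N$. Thus $\T_0/I_0\cong\Z/N\Z$ for all $2\leq r<p$. If $r\geq4$ is even, then at every maximal ideal containing $I_0$ the ring $\T_0$ is not Gorenstein and $\cS_0$ is not free.
\end{example}

In general there is no constraint on $U$ beyond its shape.

\begin{prop}
Fix a prime $d\geq2r-1$ and a prime $\ell\equiv1\pmod d$. Let $q$ tend to infinity through prime powers of order $d$ modulo $\ell$. For each $q$, fix $\log$ on $\F_Q^\times$, let $\theta$ run over $\F_Q-\F_q$, and let $\fp$ be its minimal polynomial. Then $(u_1,\dots,u_{r-1})$ becomes equidistributed in $\F_\ell^{r-1}$.
\end{prop}

\begin{proof}
Put $h=(d-1)/2$. The odd function $k\mapsto u_k$ on $\Z/d\Z$ is the Fourier transform over $\F_\ell$ of the odd function $m\mapsto\lambda_m-\lambda_{-m}=(1-q^{-m})\lambda_m$. So $(\lambda_1,\dots,\lambda_h)\mapsto(u_1,\dots,u_h)$ is a linear bijection, and it suffices to treat the $\lambda_m$.

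Let $\chi$ be a character of $\F_Q^\times$ of order $\ell$, and let $0\leq c_1,\dots,c_h<\ell$ be not all zero. The polynomial $f=\prod_m(T^{q^m}-T)^{c_m}$ has at most $2q^h$ distinct roots. It is not an $\ell$-th power: if $m$ is the largest index with $c_m\neq0$, then an element of degree $m$ over $\F_q$ is a root of multiplicity $c_m$. By Weil's bound,
$$\Big|\sum_{\theta\in\F_Q}\chi(f(\theta))\Big|\leq2q^hQ^{1/2}=2Q/\sqrt q,$$
and equidistribution follows.
\end{proof}

In particular, $U\equiv0$ occurs in every rank, and so does the case $u_1\equiv1$, $u_2\equiv\dots\equiv u_{r-1}\equiv0$. In the latter case $U$ is invertible modulo $\ell$ for even $r$, so $\T_{0,\ell}=\Z_\ell$. For odd $r$ the kernel of $U$ is spanned by $(1,0,1,\dots,0,1)^t$, whose coordinate sum $(r+1)/2$ is nonzero modulo $\ell$. Then $M$ is invertible, and $\T_{0,\ell}=0$.

\end{document}
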